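\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\UU}{\mathscr U}
\newcommand{\VV}{\mathscr V}
\newcommand{\WW}{\mathscr W}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Periodicity and realization of subadditive families]{Periodicity and realization of subadditive families\\ with applications to unions of sets of lengths}
\author{Claude}
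\date{Autonomous unpublished manuscript}

\keywords{Accepted elasticity; C-monoids; Dedekind domains; periodicity; realization theorems; subadditive families; unions of sets of lengths.}

\begin{abstract}
Let $H$ be a monoid, and let $\UU_k$ be the union of the sets of lengths of $H$ that contain $k$. Tringali proved that, if $H$ has accepted elasticity, then the sets $\UU_k$ are almost arithmetic progressions whose ends are eventually periodic in $k$.

Under the same hypothesis, we prove a structure theorem and a periodicity theorem for the union $\UU_K$ of the sets of lengths containing an arbitrary finite set $K$, uniformly in $K$, and hence for all inclusion-maximal sets of lengths. For the sets $\UU_k$ we find the optimal periods and a closed formula. We also prove a converse: A monoid with an atom has accepted elasticity if and only if its sets $\UU_K$ are those of a Dedekind domain with finite class group. This leads to a complete realization theorem for unions of sets of lengths.

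Lastly, we show that Tringali's conclusion holds, with no assumption on the elasticity, for all finitely generated commutative monoids and all C-monoids. It fails for a Dedekind domain with infinite cyclic class group and finite elasticity, which settles a question from his paper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element of a domain or a monoid may factor into atoms in several ways, and the number of factors may vary. Individual sets of lengths can be very irregular, but their unions are often well behaved. This paper determines exactly what these unions look like when the elasticity is accepted.

Let $H$ be a monoid with at least one atom; it need not be commutative, cancellative, or atomic. For a non-empty finite set $K\subseteq\NN^+$, let $\UU_K=\UU_K(H)$ be the union of all sets of lengths of $H$ that contain $K$ (see \S\,\ref{sec:gen} for terminology). The sets $\UU_k:=\UU_{\{k\}}$ are the usual \emph{unions of sets of lengths}, and a case with $|K|=2$ is the subject of \cite{BGGP}. Put $\lambda_k:=\min\UU_k$ and $\rho_k:=\sup\UU_k$. The \emph{elasticity} of $H$ is
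\[
\rho:=\sup\{\ell/k: k\in\NN^+,\ \ell\in\UU_k\},
\]
and it is \emph{accepted} if the supremum is attained. One says that $H$ satisfies the \emph{Structure Theorem for Unions} if there are $d\in\NN^+$ and $M\in\NN$ with
\[
(k+d\cdot\ZZ)\cap\llb\lambda_k+M,\rho_k-M\rrb\subseteq\UU_k\subseteq k+d\cdot\ZZ\quad\text{for all large }k.
\]
It satisfies the \emph{Strong Structure Theorem for Unions} if, in addition, there is $\mu\in\NN^+$ such that, for every $M\in\NN$, the \emph{lower} and \emph{upper ends}
\[
(\UU_k-\lambda_k)\cap\llb0,M\rrb\qquad\text{and}\qquad(\rho_k-\UU_k)\cap\llb0,M\rrb
\]
are eventually $\mu$-periodic in $k$. The upper end is empty when $\rho_k=\infty$.

The Structure Theorem goes back to Gao and Geroldinger \cite{GG}, and was put in an additive framework by Fan, Geroldinger, Kainrath, and Tringali \cite{FGKT}. Tringali \cite[Theorem 1.2]{Tr} proved that accepted elasticity implies the Strong Structure Theorem; see \cite{GM} for recent applications. He named a realization theorem for unions, analogous to those for sets of lengths \cite{Sc} and sets of distances \cite{GS}, as a long-term goal. He also asked whether the Structure Theorem implies its strong form when the elasticity is finite \cite[after Definition 2.26]{Tr}.

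Our first result strengthens Tringali's theorem under the same hypothesis. We leave aside the case $\rho=1$, where all sets of lengths are singletons. A set of lengths is \emph{maximal} if it is not properly contained in another one.

\begin{theorem}\label{th:A}
Let $H$ be a monoid with accepted elasticity $\rho>1$. Put
\[
\mathcal N:=\{n\in\NN^+:\rho_n=n\rho\},\qquad m:=\gcd\mathcal N,\qquad\pi:=m(\rho-1)\in\NN^+,
\]
and fix $n\in\mathcal N$. The following hold:
\begin{enumerate}
\item There is $M\in\NN$ such that, for every non-empty finite $K\subseteq\NN^+$,
\[
(\UU_K+\pi\cdot\ZZ)\cap\llb\rho^{-1}\max K+M,\ \rho\min K-M\rrb\subseteq\UU_K\subseteq\llb\rho^{-1}\max K,\ \rho\min K\rrb .
\]
\item $\UU_{K+\{n,n\rho\}}=\UU_K+\{n,n\rho\}$ for all but finitely many such $K$.
\item Every set of lengths lies in a maximal one. There are finite sets $F_1,\dots,F_s$ such that, with finitely many exceptions, the maximal sets of lengths are precisely the sumsets $F_i+h\{n,n\rho\}$ with $i\in\llb1,s\rrb$ and $h\in\NN$.
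\item For every real $M\ge0$, the sequences
\[
\bigl((k\rho-\UU_k)\cap[0,M]\bigr)_{k\ge1}\qquad\text{and}\qquad\bigl((\UU_k-k/\rho)\cap[0,M]\bigr)_{k\ge1}
\]
are eventually periodic, with least periods $m$ and $m\rho$, respectively. The Strong Structure Theorem for Unions holds with $\mu=\lcm(m,m\rho)$.
\end{enumerate}
\end{theorem}

Part (i) says that all the sets $\UU_K$ are almost arithmetic multiprogressions with one difference and one bound. This includes every maximal set of lengths $L$, since $L=\UU_L$. So the Structure Theorem for Sets of Lengths \cite[Chapter 4]{GHK} holds for the maximal sets of lengths of any monoid with accepted elasticity. Maximality cannot be dropped, because such a monoid may have an infinite set of distances \cite[Example 3.5]{Tr}. The value of $\mu$ in (iv) is best possible (Example \ref{ex:period}).

Next come a converse and the realization theorem.

\begin{theorem}\label{th:B}
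The following hold:
\begin{enumerate}
\item For every monoid $H$ with an atom there is a Dedekind domain $D$ with torsion class group such that $\UU_K(H)=\UU_K(D)$ for all $K$. One can choose $D$ with finite class group if and only if $H$ has accepted elasticity.
\item A sequence $(\WW_k)_{k\ge1}$ of subsets of $\NN^+$ is the sequence of unions of a monoid with an atom if and only if, for all $h,k\ge1$,
\[
\WW_1=\{1\},\qquad\WW_h+\WW_k\subseteq\WW_{h+k},\qquad h\in\WW_k\iff k\in\WW_h.
\]
Such a sequence comes from a Dedekind domain with finite class group if and only if $\{\ell/k:k\ge1,\ \ell\in\WW_k\}$ has a maximum.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Geroldinger and Zhong \cite{GZ}, who realized every additively closed family of finite sets, subject to the obvious conditions on $0$ and $1$, as the system of sets of lengths of a Dedekind domain. Applied to the family $\DD$ of \S\,\ref{sec:fam}, their theorem gives a Dedekind domain with the right unions, but with no torsion condition on the class group. We borrow their scheme of taking a direct sum of building blocks. The new ingredients are blocks with finite class group (Lemma \ref{lem:block}) and the fact that accepted elasticity makes finitely many blocks enough (Proposition \ref{prop:cover}).

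For large $k$, the answer depends on finitely many integers. Call $f:d\cdot\ZZ\to\ZZ$ a \emph{gauge of type $(d,p,q)$}, where $d,p,q\in\NN^+$ and $d\mid p$, if
\[
f(0)=0,\qquad f(x+y)\le f(x)+f(y),\qquad f(x+p)=f(x)+q
\]
for all $x,y\in d\cdot\ZZ$. Set $\VV_k(f):=\{\ell\in k+d\cdot\ZZ: f(|k-\ell|)\le\min(k,\ell)\}$.

\begin{theorem}\label{th:C}
If $H$ has accepted elasticity $\rho>1$, then there is a gauge $f$ with $\UU_k(H)=\VV_k(f)$ for all large $k$. Conversely, for every gauge $f$ there is a Dedekind domain $D$ with finite class group such that $\UU_k(D)=\VV_k(f)$ for all large $k$.
\end{theorem}

In particular, every conceivable pair of a lower and an upper end occurs, for any prescribed difference and any rational elasticity greater than one (Corollary \ref{cor:shapes}). Our last result concerns monoids whose elasticity need not be accepted.

\begin{theorem}\label{th:D}
The following hold:
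\begin{enumerate}
\item All finitely generated commutative monoids and all C-monoids satisfy the Strong Structure Theorem for Unions. In particular, so does every order in a number field.
\item For every infinite, finitely generated abelian group $G$ there is a Dedekind domain with class group $G$ and finite elasticity that satisfies the Structure Theorem for Unions, but not the Strong Structure Theorem.
\end{enumerate}
\end{theorem}

For orders, (i) removes the assumption of finite elasticity made in \cite{Tr}. Part (ii) answers Tringali's question in the negative. Krull domains with finitely generated class group and finite elasticity always satisfy the Structure Theorem for Unions, by \cite[Theorem 4.2]{GGSS} for the group $\ZZ$ and by Grynkiewicz \cite{Gr} in general. By (ii), this cannot be upgraded to the strong form for any infinite group.

As in \cite{FGKT,Tr}, much of the work is done with families of sets of integers. These are treated in \S\,\ref{sec:fam}, and the four theorems are deduced in \S\,\ref{sec:focus}.

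\subsection{Generalities}\label{sec:gen}
We write $\NN$ for the non-negative integers, $\NN^+$ for the positive integers, and $\llb a,b\rrb$ for $\{x\in\ZZ:a\le x\le b\}$. The sumset of $X$ and $Y$ is $X+Y$, the $h$-fold sumset of $X$ is $hX$ (with $0X=\{0\}$), and $d\cdot X:=\{dx:x\in X\}$.

An \emph{atom} of a monoid $H$ is a non-unit that is not a product of two non-units. The set of lengths $\mathsf L(x)$ of a product of atoms $x$ consists of all $k$ such that $x$ is a product of $k$ atoms. These sets, together with $\{0\}$, form the system $\LL(H)$. For a domain, all these notions refer to its monoid of non-zero elements.

\section{Subadditive families and their maximal members}\label{sec:fam}

Following \cite{FGKT,Tr}, a family $\LL$ of subsets of $\NN$ is \emph{subadditive} if the sumset of any two members lies in a member. A subadditive family is \emph{primitive} if $\gcd\bigcup\LL=1$, and \emph{directed} if $1\in\bigcup\LL$. We call it \emph{admissible} if it contains $\{0\}$ and $\{1\}$ and its other members are non-empty subsets of $\NN_{\ge2}$. Admissible families are directed, and directed families are primitive.

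Let $\LL$ be primitive. We denote by $\DD=\DD(\LL)$ the family consisting of $\{0\}$ and all non-empty finite subsets of members of $\LL$. It is closed under sumsets, and it contains $\{y\}$ for all large $y$. For a non-empty finite $K\subseteq\NN^+$ we put
\[
\UU_K:=\{\ell\in\NN:K\cup\{\ell\}\in\DD\}.
\]
We define $\UU_k$, $\lambda_k$, $\rho_k$, $\rho$, accepted elasticity, and the two Structure Theorems as in \S\,\ref{sec:intro}; all of them depend only on $\DD$. The differences $\ell-k$ with $\{k,\ell\}\in\DD$ form a subgroup $\delta\cdot\ZZ$ of $\ZZ$, where $\delta\in\NN$.

Suppose that $\LL$ has accepted elasticity $\rho>1$, and let $\mathcal N,m,\pi$ be as in Theorem \ref{th:A}. Then $\mathcal N$ is the set of $n\ge1$ with
\[
E_n:=\{n,n\rho\}\in\DD.
\]
It is closed under addition, so it contains all large multiples of $m$. Since $m$ is an integer combination of elements of $\mathcal N$, we have $m\rho\in\NN^+$ and $\pi\in\delta\cdot\NN^+$. The \emph{slack} of a non-empty finite $X\subseteq\ZZ$ is
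\[
\sigma(X):=\rho\min X-\max X.
\]
For $X\in\DD$ and $n\in\mathcal N$ we have $\sigma(X)=\sigma(X+E_n)\ge0$.

We say that a subset of $\ZZ$ is \emph{$c$-convex} if, whenever it contains $x$ and $x+jc$ with $j\in\NN$, it contains $x+c\cdot\llb0,j\rrb$.

\begin{lemma}\label{lem:convex}
Let $E=\{n,n+c\}$ with $n,c\in\NN^+$. The following hold:
\begin{enumerate}
\item If $F\subseteq\llb0,C\rrb$ and $h\ge C$, then $F+hE$ is $c$-convex.
\item If $Y$ is $c$-convex and $X+E\subseteq Y+E$, then $X\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $F+hE$ is the union of the progressions $u+hn+c\cdot\llb0,h\rrb$ with $u\in F$. Any two of them in the same class modulo $c$ overlap, because $hc\ge C$.

(ii) Suppose $x\in X\setminus Y$. From $x+n\in Y+E$ we get $x-c\in Y$, and from $x+n+c\in Y+E$ we get $x+c\in Y$. This contradicts convexity.
\end{proof}

The next proposition is the key to the paper. Dickson's lemma is a standard tool for finitely generated monoids, where it is applied to factorizations (see, e.g., the proof of \cite[Proposition 3.3]{GZ}). Here we apply it to tuples of lengths.

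\begin{proposition}\label{prop:cover}
Let $\LL$ be a primitive family with accepted elasticity $\rho>1$, and let $n\in\mathcal N$. There is $C\in\NN$ such that every $X\in\DD$ is contained in $F+hE_n$ for some $h\in\NN$ and some $F\in\DD$ with $F\subseteq\llb0,C\rrb$.
\end{proposition}

\begin{proof}
Put $c:=n\rho-n$ and $r:=2c$. Let $R$ be the set of all non-decreasing $r$-tuples whose set of entries belongs to $\DD$. Consider the linear map
\[
\gamma(x_1,\dots,x_r):=(x_2-x_1,\ \dots,\ x_r-x_{r-1},\ \rho x_1-x_r).
\]
It is injective, since the coordinates of $\gamma(x)$ add up to $(\rho-1)x_1$. Moreover, $\gamma(R)\subseteq m^{-1}\cdot\NN^r$, so $\gamma(R)$ meets only finitely many cosets of $c\cdot\ZZ^r$. Applying Dickson's lemma in each coset, we find a finite $\Phi\subseteq R$ with
\[
\gamma(R)\subseteq\gamma(\Phi)+c\cdot\NN^r.
\]
Let $C_0$ be the largest entry of a tuple in $\Phi$.

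For $i\in\llb1,r\rrb$, let $v_i$ have its first $i$ entries equal to $n$ and the others equal to $n\rho$. Then $\gamma(v_i)$ is $c$ times the $i$-th unit vector. Hence every $x\in R$ has the form $u+\sum_iz_iv_i$ with $u\in\Phi$ and $z_i\in\NN$. The entries of $x$ then lie in $F+hE_n$, where $F\in\DD$ is the set of entries of $u$ and $h=\sum_iz_i$. This proves the assertion, with the constant $C_0$, for sets with at most $r$ elements.

Now put $C:=C_0(1+n\rho)$, and let $X\in\DD$ be arbitrary. If $\max X\le C$, take $F=X$ and $h=0$. Otherwise, let $X'$ consist of the least and the greatest element of $X$ in each class modulo $c$ that meets $X$. As $|X'|\le r$, we have $X'\subseteq F+hE_n$ with $F\in\DD$ and $F\subseteq\llb0,C_0\rrb$. From $C<\max X'\le C_0+hn\rho$ we get $h>C_0$. So $F+hE_n$ is $c$-convex by Lemma \ref{lem:convex}(i), and therefore it contains $X$.
\end{proof}

\begin{lemma}\label{lem:slack}
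Let $\LL$ be a primitive family with accepted elasticity $\rho>1$. There is $T\in\NN$ such that $\DD$ contains every non-empty finite $X\subseteq\ZZ$ that lies in one class modulo $\delta$ and has $\sigma(X)\ge T$.
\end{lemma}

\begin{proof}
Fix $n\in\mathcal N$ and put $c:=n\rho-n$. Adding up $c/\delta$ copies of a set $\{a,a+\delta\}\in\DD$, we obtain a set $B=b+\delta\cdot\llb0,c/\delta\rrb\in\DD$. Given $X$, let
\[
h:=\left\lfloor\frac{\max X-\min X}{c}\right\rfloor\qquad\text{and}\qquad y:=\min X-hn-b\ge\frac{\sigma(X)}{\rho-1}-b.
\]
If $\sigma(X)$ is large enough, then $\{y\}\in\DD$. So $\DD$ contains
\[
y+B+hE_n=\min X+\delta\cdot\llb0,(h+1)c/\delta\rrb,
\]
and this set contains $X$.
\end{proof}

\begin{theorem}\label{th:additive}
Assertions {\rm(i)--(iv)} of Theorem \ref{th:A} hold for every primitive family $\LL$ with accepted elasticity $\rho>1$, with the members of $\LL$ in place of the sets of lengths.
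\end{theorem}

\begin{proof}
Let $T$ be as in Lemma \ref{lem:slack}. Assertions (i) and (iv) do not involve $n$. To prove them, we choose $n$ so that both $n$ and $n+m$ belong to $\mathcal N$, and we take a constant $C$ for which Proposition \ref{prop:cover} holds for both. In (ii) and (iii), $n\in\mathcal N$ is arbitrary and $C$ is the corresponding constant. In all cases $c:=n\rho-n$.

(i) The second inclusion holds because slacks are non-negative on $\DD$. For the first, put $M:=T+C+c+\pi$, and let $\ell$ belong to the set on the left. Then $K\cup\{\ell\}$ lies in one class modulo $\delta$. If $\ell>\max K$ or $\ell<\min K$, its slack is at least $M$; otherwise its slack is $\sigma(K)$. By Lemma \ref{lem:slack}, we may thus assume $\sigma(K)<T$. Then $\rho\min K<\max K+T$ and $\rho^{-1}\max K>\min K-T$, so that
\begin{equation}\label{eq:J}
\llb\ell-c-\pi,\ell+c+\pi\rrb\subseteq J:=\llb\min K+C,\max K-C\rrb.
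\end{equation}
We claim that
\begin{equation}\label{eq:two}
(\UU_K+c\cdot\ZZ)\cap J\subseteq\UU_K\qquad\text{and}\qquad(\UU_K+(c+\pi)\cdot\ZZ)\cap J\subseteq\UU_K.
\end{equation}
Indeed, let $v\in\UU_K$, and cover $K\cup\{v\}$ by a set $F+hE_n$ as in Proposition \ref{prop:cover}. This set belongs to $\DD$, so it lies in $\UU_K$. Also, $hn\le\min K$ and $\max K\le C+hn\rho$. Now $v\in u+hE_n$ for some $u\in F$, and $u+hE_n$ is a progression with difference $c$ that runs from $u+hn\le\min K+C$ to $u+hn\rho\ge\max K-C$. This gives the first inclusion. The second follows on replacing $n$ with $n+m$.

Put $W:=\UU_K+c\cdot\ZZ$. Each $w\in W$ is congruent modulo $c$ to some $w'\in\llb\ell-c+1,\ell\rrb$. By \eqref{eq:J} and \eqref{eq:two}, we have $w'\in\UU_K$, and then $w'+c+\pi\in\UU_K$. Hence $W+\pi\subseteq W$. As $W$ is a union of classes modulo $c$, it follows that $W+\pi\cdot\ZZ=W$. Thus $\ell\in W\cap J\subseteq\UU_K$.

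(ii) The inclusion $\supseteq$ holds because $\DD$ is closed under sumsets. Suppose that $\max K>C(1+n\rho)$ and $\ell\in\UU_{K+E_n}$. Cover $(K+E_n)\cup\{\ell\}$ by $F+hE_n$ as in Proposition \ref{prop:cover}. Comparing maxima gives $h-1>C$, so $Y:=F+(h-1)E_n\in\DD$ is $c$-convex. By Lemma \ref{lem:convex}(ii), $K\subseteq Y$. Hence $Y\subseteq\UU_K$, and $\ell\in Y+E_n\subseteq\UU_K+E_n$.

(iii) A member of $\LL$ that contains $k$ lies in $\llb0,k\rho\rrb$. So every member is finite and lies in a maximal one. A non-empty finite $L\subseteq\NN^+$ is a maximal member if and only if $\UU_L=L$. Hence, by (ii), $L+E_n$ is maximal for all but finitely many maximal $L$.

By Proposition \ref{prop:cover}, each maximal member equals $F+hE_n$ for one of finitely many sets $F$. By what we have just seen, for each $F$ the set $F+hE_n$ is maximal either for only finitely many $h$, or for all $h$ from some $h_F$ on. Take for $F_1,\dots,F_s$ the sets $F+h_FE_n$ arising in the second case.

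(iv) Let $k,\ell$ be integers with $\ell-k>C$. If $\{k,\ell\}\in\DD$, then $\{k+n,\ell+n\rho\}\in\DD$. Conversely, if the latter holds, Proposition \ref{prop:cover} gives
\[
k+n=u+hn+ic,\qquad\ell+n\rho=u'+hn+jc
\]
with $u,u'\in F$ and $i,j\in\llb0,h\rrb$. Since $|u-u'|\le C$, we have $i<j$, and hence $\{k,\ell\}\subseteq F+(h-1)E_n\in\DD$. The same equivalence holds for $n+m$. Applying it to $(k,\ell)$ with $n+m$, and to $(k+m,\ell+m\rho)$ with $n$, we obtain
\begin{equation}\label{eq:shift}
\{k,\ell\}\in\DD\iff\{k+m,\ell+m\rho\}\in\DD\qquad(\ell-k>C).
\end{equation}
This substitution preserves $k\rho-\ell$ and $k-\ell/\rho$. So the two sequences are eventually periodic with periods $m$ and $m\rho$. These periods are least, because $0\in k\rho-\UU_k$ exactly when $k\in\mathcal N$, and $0\in\UU_k-k/\rho$ exactly when $k\in\rho\cdot\mathcal N$.

Finally, Lemma \ref{lem:slack} gives $(k+\delta\cdot\ZZ)\cap\llb k/\rho+T,k\rho-T\rrb\subseteq\UU_k$. This proves the Structure Theorem for Unions, and shows that $k\rho-\rho_k$ and $\lambda_k-k/\rho$ are at most $T+\delta$ for large $k$. The upper and lower ends with parameter $M$ are therefore determined by the two sequences with parameter $M+T+\delta$. So they are eventually periodic, with periods $m$ and $m\rho$.
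\end{proof}

We now turn to a directed family with $\delta\ge1$. Its \emph{threshold function} is
\[
\tau:\delta\cdot\NN\to\NN,\qquad\tau(x):=\min\{k\in\NN:\{k,k+x\}\in\DD\}.
\]
Since $\{1\}\in\DD$, we have for all $k,\ell\in\ZZ$ that
\begin{equation}\label{eq:tau}
\{k,\ell\}\in\DD\iff\delta\mid k-\ell\ \text{ and }\ \tau(|k-\ell|)\le\min(k,\ell).
\end{equation}
In particular, $k-\lambda_k$ and $\rho_k-k$ tend to infinity. The function $\tau$ is subadditive, so Fekete's lemma gives
\[
\theta:=\lim_{x\to\infty}\frac{\tau(x)}x=\inf_{x>0}\frac{\tau(x)}x=\frac1{\rho-1},
\]
where $1/\infty=0$. The elasticity is accepted if and only if $\tau(x)=\theta x>0$ for some $x$.

\begin{theorem}\label{th:gauge}
The following hold:
\begin{enumerate}
\item For a directed family with accepted elasticity $\rho>1$, there is a gauge $f$ of type $(\delta,\pi,m)$ such that $\UU_k=\VV_k(f)$ for all large $k$.
\item For every gauge $f$ of type $(d,p,q)$, there is an admissible family with accepted elasticity $1+p/q$ such that $\UU_k=\VV_k(f)$ for all large $k$.
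\end{enumerate}
\end{theorem}

\begin{proof}
If a gauge $f$ with $d=\delta$ agrees with $\tau$ for all large arguments, then $\UU_k=\VV_k(f)$ for large $k$ by \eqref{eq:tau}. Indeed, for each of the finitely many exceptional values of $|k-\ell|$, both defining inequalities hold once $k$ is large.

(i) By \eqref{eq:shift}, $\tau(x+\pi)=\tau(x)+m$ for large $x$. So for each $x\in\delta\cdot\ZZ$ the integer $f(x):=\tau(x+h\pi)-hm$ does not depend on $h$, provided $h$ is large. The function $f$ is subadditive, satisfies $f(x+\pi)=f(x)+m$, and agrees with $\tau$ for large $x$. For large $h$ we have $hm\in\mathcal N$, so $\tau(h\pi)\le hm=\theta h\pi\le\tau(h\pi)$. Thus $f(0)=0$.

(ii) As $f(x)-qx/p$ is periodic, there is an integer $C\ge2$ with $f(-y)\le C$ for all $y\in d\cdot\NN$. Put $t(0):=0$, and $t(x):=\max(f(x),C)$ for $x\in d\cdot\NN^+$. Then $t$ is subadditive. For $x>y>0$ we also have $f(x-y)\le f(x)+C$, and hence $t(x-y)\le t(x)+t(y)$. So $x\mapsto t(|x|)$ is subadditive on $d\cdot\ZZ$, and the set
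\[
R:=\{(k,\ell)\in\NN^2:d\mid k-\ell,\ t(|k-\ell|)\le\min(k,\ell)\}
\]
is closed under addition. The non-empty finite sets $L$ with $L\times L\subseteq R$ therefore form a subadditive family. It is admissible because $C\ge2$, and its threshold function is $t$. Since $t(x)=f(x)$ for large $x$, we have $\theta=q/p$ and $t(hp)=hq$ for large $h$. So the elasticity is $1+p/q$ and is accepted.
\end{proof}

The following consequence is an analogue for unions of Schmid's theorem \cite{Sc}. By Theorem \ref{th:real} below, the families in it and in Example \ref{ex:period} can be replaced with Dedekind domains with finite class group.

\begin{corollary}\label{cor:shapes}
Let $\rho>1$ be rational and $d,M\in\NN^+$. There is an admissible family with accepted elasticity $\rho$ such that, for all $A,B\subseteq d\cdot\llb0,M-1\rrb$ containing $0$, there are infinitely many $k$ with
\[
\UU_k=(\lambda_k+A)\cup\bigl((k+d\cdot\ZZ)\cap\llb\lambda_k+dM,\rho_k-dM\rrb\bigr)\cup(\rho_k-B).
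\]
\end{corollary}

\begin{proof}
Put $\theta:=1/(\rho-1)$ and $P:=d\cdot\llb0,M-1\rrb$, and fix an integer $C\ge(1+\theta)dM$. Each of the sets
\begin{align*}
I_k^+&:=\{x\in d\cdot\ZZ:k-2C<\theta x\le k-C\},\\
I_k^-&:=\{x\in d\cdot\ZZ:k-2C<(1+\theta)x\le k-C\}
\end{align*}
has at least $M$ elements. For the finitely many pairs $(A,B)$, choose successively integers $k=k(A,B)>2C$ so large that all the sets $I_k^\pm$ are pairwise disjoint. Then choose $p\in d\cdot\NN^+$ such that $q:=\theta p$ is an integer exceeding every $k(A,B)$. All the chosen sets $I_k^\pm$ lie in $\llb1,p-1\rrb$.

Define a $p$-periodic function $g$ on $d\cdot\ZZ$ as follows. Put $g(0):=0$. For each $k=k(A,B)$, put $g:=2C$ on $\max I_k^--(P\setminus A)$ and on $\max I_k^+-(P\setminus B)$. Put $g:=C$ at the remaining points between $0$ and $p$. Then $g$ is subadditive, so $f(x):=\lceil\theta x\rceil+g(x)$ is a gauge of type $(d,p,q)$. For $x\in d\cdot\NN$,
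\[
k+x\in\VV_k(f)\iff\theta x+g(x)\le k,\qquad k-x\in\VV_k(f)\iff(1+\theta)x+g(x)\le k.
\]
For $k=k(A,B)$, these inequalities hold to the left of $I_k^+$ and $I_k^-$, respectively. They fail to the right, and they hold inside exactly when $g(x)=C$. So $\VV_k(f)$ has the required form. Adding a multiple of $q(p+q)$ to $k$ translates the solution sets in $d\cdot\ZZ$ of the two inequalities by multiples of $p$, so the form persists. Now apply Theorem \ref{th:gauge}(ii).
\end{proof}

\begin{example}\label{ex:period}
We show that $\mu=\lcm(m,m\rho)$ cannot be lowered for any $m\ge1$ and $\pi\ge2$. Put $m':=m+\pi$ and $f(x):=m\lceil x/\pi\rceil+g(x)$, where $g(x)=0$ if $\pi\mid x$ and $g(x)=mm'-1$ otherwise. This is a gauge of type $(1,\pi,m)$. For the family given by Theorem \ref{th:gauge}(ii), we have $\rho=m'/m$ and, as $mm'-1\ge\pi$,
\[
\rho_k=k+\pi\lfloor k/m\rfloor,\qquad\lambda_k=k-\pi\lfloor k/m'\rfloor
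\]
for large $k$. Thus $\gcd\mathcal N=m$. Evaluating $f$ shows that, for large $k$,
\begin{align*}
(m'-1)\pi+1\in\rho_k-\UU_k&\iff k\equiv-1\pmod m,\\
(m-1)\pi+1\in\UU_k-\lambda_k&\iff k\equiv-1\text{ or }-2\pmod{m'}.
\end{align*}
Since $m'\ge3$, every valid $\mu$ is a multiple of both $m$ and $m'$.
\end{example}

We end the section with a criterion that does not need accepted elasticity.

\begin{lemma}\label{lem:crit}
Let $\LL$ be a directed family with $\delta\ge1$. The following hold:
\begin{enumerate}
\item If $\tau(x)-\theta x$ is bounded, then $\LL$ satisfies the Structure Theorem for Unions.
\item If $\tau(x)-\theta x$ is eventually periodic, then $\LL$ satisfies the Strong Structure Theorem for Unions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $0\le\tau(x)-\theta x\le C$ for all $x$, so that $\tau(x)\le\tau(y)+C-\theta(y-x)$. Let $k>C$ and $\ell\in k+\delta\cdot\ZZ$. If $\lambda_k+C\le\ell\le k$, then
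\[
\tau(k-\ell)\le\tau(k-\lambda_k)+C\le\lambda_k+C\le\ell.
\]
If $\ell\ge k$ and $\theta=0$, then $\tau(\ell-k)\le C\le k$. If $\theta>0$, then $\rho_k$ is finite, and $k\le\ell\le\rho_k-C/\theta$ implies $\tau(\ell-k)\le\tau(\rho_k-k)\le k$. In each case $\ell\in\UU_k$ by \eqref{eq:tau}.

(ii) There are $p\in\delta\cdot\NN^+$ and $q=\theta p\in\NN$ with $\tau(x+p)=\tau(x)+q$ for large $x$. By \eqref{eq:tau},
\[
\{k,\ell\}\in\DD\iff\{k+q,\ell+p+q\}\in\DD
\]
whenever $\ell-k$ is large. As $k-\lambda_k\to\infty$, it follows that $\lambda_{k+p+q}=\lambda_k+q$ for large $k$, and that the lower ends are eventually $(p+q)$-periodic. If $q\ge1$, the upper ends are eventually $q$-periodic for the same reason. If $q=0$, then $\tau$ is bounded, so $\rho_k=\infty$ and the upper ends are empty for large $k$. Together with (i), this proves the claim.
\end{proof}

\section{A focus on Dedekind domains and commutative monoids}\label{sec:focus}

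Let $H$ be a monoid with an atom $a$. If $xy=1$ with non-units $x$ and $y$, then $a=(ax)y$ forces $ax$ to be a unit. So $x$ is invertible on both sides, a contradiction. It follows that a product of non-units is a non-unit. Hence $\mathsf L(u)=\{1\}$ for every atom $u$, and $\LL(H)$ is an admissible family. Its sets $\UU_K$ are those of $H$.

\begin{proof}[Proof of Theorem \ref{th:A}]
Apply Theorem \ref{th:additive} to $\LL(H)$.
\end{proof}

For a subset $G_0$ of an abelian group $G$, let $\mathcal B(G_0)$ be the monoid of finite unordered sequences over $G_0$ with sum zero. We use three standard facts.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item If $G_0$ is non-empty and generates $G$ as a monoid, then there is a Dedekind domain $D$ with class group $G$ and $\LL(D)=\LL(\mathcal B(G_0))$. This is Claborn's Realization Theorem combined with the block homomorphism \cite[Theorems 3.7.8 and 3.4.10]{GHK}.
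\item Let $\Lambda$ be a subgroup of a free abelian group $\ZZ^{(P)}$ with torsion quotient $G$, and let $G_0\subseteq G$ be the image of the basis $P$. Then $\LL(\Lambda\cap\NN^{(P)})=\LL(\mathcal B(G_0))$ \cite[\S\,3.4]{GHK}.
\item A Dedekind domain with finite class group, other than a field, has accepted elasticity \cite[Theorems 3.1.4, 3.4.2, and 3.4.10]{GHK}.
\end{enumerate}

\begin{lemma}\label{lem:block}
Let $L\subseteq\NN_{\ge2}$ be finite and non-empty. There are $s\ge1$ and a subgroup $\Lambda\subseteq\ZZ^s$ of finite index such that the additive monoid $S_L:=\Lambda\cap\NN^s$ has $L$ as a set of lengths, and each of its sets of lengths is contained in $y+hL$ for some $y,h\in\NN$.
\end{lemma}

\begin{proof}
Write $L=\{\ell_1,\dots,\ell_r\}$. Let $A$ be the abelian group with generators $e_0,\dots,e_r$ and relations $\ell_ie_i=e_0$ for $i\in\llb1,r\rrb$. Then $e_0$ has infinite order, $A/\ZZ e_0$ is finite, and each element of $A$ has a unique \emph{normal form}
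\[
he_0+c_1e_1+\dots+c_re_r\qquad(h\in\ZZ,\ 0\le c_i<\ell_i).
\]
For $j=0,\dots,r$ we construct a subgroup $\Lambda_j\subseteq\ZZ^{s_j}$ of finite index and a homomorphism $\deg:\Lambda_j\to A$ such that $S_j:=\Lambda_j\cap\NN^{s_j}$ has the following properties. All summands in them are understood to lie in $S_j$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $b\in S_j$, the normal form of $\deg b$ has $h\ge0$ and $c_i=0$ for $i>j$. Moreover, $b$ is a sum of $h$ elements of degree $e_0$ and, for each $i\ge1$, of $c_i$ elements of degree $e_i$.
\item If $j\ge1$, every element of $S_j$ of degree $e_0$ is a sum of $\ell_j$ elements of degree $e_j$.
\item Some $a_j\in S_j$ of degree $e_0$ is, for each $i\in\llb1,j\rrb$, a sum of $\ell_i$ elements of degree $e_i$.
\end{enumerate}
Start with $\Lambda_0:=\ZZ$, $\deg b:=be_0$, and $a_0:=1$. Given $\Lambda_j$ with $j<r$, put $n:=\ell_{j+1}$ and
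\[
\Lambda_{j+1}:=\{(b_1,\dots,b_n)\in\Lambda_j^n:\deg b_1\equiv\dots\equiv\deg b_n\bmod\ZZ e_0\}.
\]
This has finite index in $\ZZ^{ns_j}$. For $b=(b_1,\dots,b_n)\in\Lambda_{j+1}$, the normal forms $\deg b_\nu=h_\nu e_0+\sum_ic_ie_i$ have the same coefficients $c_i$. Set
\[
\deg b:=\sum_ic_ie_i+(h_1+\dots+h_n)e_{j+1}=\deg b_1+\sum_\nu(h_\nu-h_1)e_{j+1}.
\]
The second expression is additive in $b$, because $(h_\nu-h_1)e_0=\deg b_\nu-\deg b_1$.

For $i\in\llb1,j\rrb$, a tuple of $n$ elements of $S_j$ of degree $e_i$ lies in $S_{j+1}$ and has degree $e_i$. A tuple with one entry in $S_j$ of degree $e_0$ and all other entries zero lies in $S_{j+1}$ and has degree $e_{j+1}$. Now apply (a) to the entries of some $b\in S_{j+1}$. We find that $b$ is a sum of $c_i$ elements of degree $e_i$ for each $i\in\llb1,j\rrb$, and of $h_1+\dots+h_n$ elements of degree $e_{j+1}$. This gives (b) for $S_{j+1}$. Grouping the last summands in batches of $n$ gives (a). Finally, (c) holds with $a_{j+1}:=(a_j,\dots,a_j)$.

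Let $S_L:=S_r$, and call an element \emph{basic} if its degree is one of $e_1,\dots,e_r$. By (a) and (b), every $b\in S_L$ is a sum of basic elements. Consider any such sum, with $n_i$ summands of degree $e_i$, and let $he_0+\sum_ic_ie_i$ be the normal form of $\deg b$. Then $n_i=c_i+t_i\ell_i$, where $t_i\in\NN$ and $\sum_it_i=h$. So the number of summands lies in $\sum_ic_i+hL$. In particular, a basic element is not a sum of two or more basic elements, and the atoms of $S_L$ are exactly the basic elements. Hence $\mathsf L(b)\subseteq\sum_ic_i+hL$, and $\mathsf L(a_r)=L$ by (c).
\end{proof}

\begin{theorem}\label{th:real}
For every admissible family $\LL$ there is a Dedekind domain $D$ with torsion class group such that $\DD(\LL(D))=\DD(\LL)$. One can choose $D$ with finite class group if and only if $\LL$ has accepted elasticity.
\end{theorem}

\begin{proof}
Choose a non-empty family $\mathscr G\subseteq\DD(\LL)\setminus\{\{0\},\{1\}\}$ such that each member of $\DD(\LL)$ lies in a finite sumset of members of $\mathscr G\cup\{\{1\}\}$. The whole of $\DD(\LL)\setminus\{\{0\},\{1\}\}$ will always do. If the elasticity is accepted, we can take $\mathscr G$ finite: use Proposition \ref{prop:cover} if $\rho>1$, and $\mathscr G=\{\{2\}\}$ if $\rho=1$.

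Let $S:=\bigoplus_{L\in\mathscr G}S_L$. Its sets of lengths are the finite sumsets of sets of lengths of distinct summands. By Lemma \ref{lem:block}, they all belong to $\DD(\LL)$. Conversely, $\DD(\LL(S))$ contains $\mathscr G$ and $\{1\}$, and it is closed under sumsets and non-empty subsets. Hence $\DD(\LL(S))=\DD(\LL)$.

Now $S=\Lambda\cap\NN^{(P)}$, where $G:=\ZZ^{(P)}/\Lambda$ is a direct sum of finite groups indexed by $\mathscr G$. The image of $P$ generates the torsion group $G$ as a monoid. By (F1) and (F2), there is a Dedekind domain $D$ with class group $G$ and $\LL(D)=\LL(S)$. The group $G$ is finite if $\mathscr G$ is. The remaining implication follows from (F3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:B} and \ref{th:C}]
Theorem \ref{th:B}(i) follows from Theorem \ref{th:real}, applied to $\LL(H)$, and from (F3).

The conditions in Theorem \ref{th:B}(ii) are necessary because $\LL(H)$ is admissible. If they hold, let $\LL$ consist of $\{0\}$ and all non-empty finite $L\subseteq\NN^+$ such that $L\subseteq\WW_k$ for every $k\in L$. This family is closed under sumsets and admissible. Since $k\in\WW_k$ for all $k$, it contains $\{k,\ell\}$ exactly when $\ell\in\WW_k$. So its unions are the sets $\WW_k$, and we conclude by Theorem \ref{th:real} and (F3).

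Theorem \ref{th:C} follows from Theorems \ref{th:gauge} and \ref{th:real}.
\end{proof}

For Theorem \ref{th:D}(i) we use Presburger arithmetic, which has been applied to other periodicity questions on semigroups, for instance in \cite{BGW}. A subset of $\NN^s$ is \emph{linear} if it is a translate of a finitely generated submonoid, and \emph{semilinear} if it is a finite union of linear sets. By Ginsburg and Spanier \cite{GiSp}, the semilinear sets are precisely those that are first-order definable in $(\NN,+)$. By Eilenberg and Sch\"utzenberger \cite{ES}, every congruence on $\NN^s$ is a semilinear subset of $\NN^{2s}$, and the submonoid generated by a semilinear set is semilinear.

\begin{proposition}\label{prop:semi}
Let $\psi:\NN^s\to F$ be a surjective monoid homomorphism, and let $H$ be a submonoid of $F$ such that $\psi^{-1}(H)$ is semilinear. Then $H$ satisfies the Strong Structure Theorem for Unions.
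\end{proposition}

\begin{proof}
We may assume that $H$ has an atom and $\delta\ge1$, as the claim is trivial otherwise. The relations $\psi(v)\in H$ and $\psi(v)=\psi(w)$ are definable. Hence so is the set $A$ of all $v$ for which $\psi(v)$ is an atom of $H$. The submonoid $Z$ of $\NN^{s+1}$ generated by $A\times\{1\}$ is then semilinear. We have $\{k,\ell\}\in\DD$ if and only if there are $(v,k),(w,\ell)\in Z$ with $\psi(v)=\psi(w)$. So the graph of $\tau$ is definable, and is a finite union of linear sets.

If this graph contains $(x+ju,y+jv)$ for all $j\in\NN$, then $v=\theta u$, by the definition of $\theta$. Thus $\tau(x)-\theta x$ is constant on each of these linear sets. Their projections to the first coordinate are eventually periodic subsets of $\NN$. So $\tau(x)-\theta x$ is eventually periodic, and Lemma \ref{lem:crit}(ii) applies.
\end{proof}

We recall the definition of a C-monoid \cite[\S\,2.9]{GHK}. Let $H$ be a submonoid of a factorial monoid $F=F^\times\times\mathcal F(P)$ with $H\cap F^\times=H^\times$. Here $F^\times$ is the group of units and $\mathcal F(P)$ is the free commutative monoid on $P$. Define a congruence on $F$ by setting $y\sim y'$ if, for all $z\in F$, we have $yz\in H$ exactly when $y'z\in H$. Then $H$ is a \emph{C-monoid} if the non-units of $F$ fall into finitely many classes. The non-zero elements of an order in a number field form a C-monoid \cite[Theorem 2.11.9]{GHK}.

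\begin{proof}[Proof of Theorem \ref{th:D}\,{\rm(i)}]
For a finitely generated commutative monoid, take $F=H$ in Proposition \ref{prop:semi}.

For a C-monoid $H\subseteq F$, we make the usual reduction to finitely many primes and units. The group $F^\times$ acts on the finite set of classes of non-units, and the kernel $\Gamma$ of this action has finite index. Let $\bar P$ be the finite set of classes of elements of $P$, and let
\[
\beta:F\to\bar F:=(F^\times/\Gamma)\times\mathcal F(\bar P)
\]
be the natural map. Put $\bar H:=\beta(H\setminus H^\times)\cup\{1\}$. Non-units with the same image are congruent. So a non-unit $y\in F$ lies in $H$ if and only if $\beta(y)\in\bar H$. Moreover, every decomposition of $\beta(y)$ into non-units of $\bar F$ lifts to a decomposition of $y$. It follows that $\LL(H)=\LL(\bar H)$.

Let $\psi:\NN^s\to\bar F$ send the unit vectors to the elements of $F^\times/\Gamma$ and of $\bar P$. Choose a multiple $\alpha\ge1$ of $|F^\times/\Gamma|$ such that $p^\alpha\sim p^{2\alpha}$ for all $p\in P$. Adding $\alpha$ to a coordinate that is at least $\alpha$ does not affect membership in $\psi^{-1}(\bar H)$. So this set is semilinear, and Proposition \ref{prop:semi} applies to $\bar H$.
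\end{proof}

It remains to construct the domains of Theorem \ref{th:D}(ii). We show that the upper ends can encode an arbitrary infinite set of integers.

\begin{proposition}\label{prop:Z}
Let $A\subseteq\NN_{\ge5}$ be infinite, and put
\[
X:=\{234a-507:a\in A\},\qquad G_0:=\{\pm9,\pm26\}\cup X\subseteq\ZZ.
\]
Then $\mathcal B(G_0)$ has elasticity $26$, and for every $k\ge5$ we have
\[
\rho_k=26k-19\qquad\text{and}\qquad 26k-32\in\UU_k\iff k\in A.
\]
\end{proposition}

\begin{proof}
\textsc{Step 1: The atoms.} Each $x\in X$ has the form $3\cdot26+13\cdot9+234j$ with $j\in\NN$. Let $s(U)$ be the number of positive terms of a sequence $U$. We claim that the atoms are the zero-sum sequences of the following types.
\begin{center}
\begin{tabular}{l|l|l|c}
type & positive terms & negative terms & $s(U)$\\\hline
$P_9$ & $9$ & $-9$ & $1$\\
$P_{26}$ & $26$ & $-26$ & $1$\\
$P_X$ & one from $X$ & both kinds & $1$\\
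$Q_i$, $0\le i\le3$ & $i$ from $X$ and $9-3i$ copies of $26$ & only $-9$ & $9-2i$\\
$R_i$, $0\le i\le2$ & $i$ from $X$ and $26-13i$ copies of $9$ & only $-26$ & $26-12i$
\end{tabular}
\end{center}
A zero-sum sequence without $-26$ is an atom exactly when its positive terms form a minimal zero-sum sequence modulo $9$. After division by $26$, the terms $9$, $26$, $x$ become $0$, $1$, $3$ modulo $9$. This gives the types $P_9$ and $Q_i$. Likewise, after division by $9$, the terms $26$, $9$, $x$ become $0$, $1$, $13$ modulo $26$. So the atoms without $-9$ are those of types $P_{26}$ and $R_i$.

Now let $U$ be an atom with $a\ge1$ copies of $-26$ and $b\ge1$ copies of $-9$. It contains neither $9$ nor $26$, so its positive terms are $x_\nu=195+234j_\nu$ for $\nu\in\llb1,s\rrb$. The zero-sum condition gives
\[
a=3s+9u,\qquad b=13s+26v,\qquad u+v=j_1+\dots+j_s
\]
for some $u,v\in\ZZ$. In particular, $a\ge3$ and $b\ge13$. Choose $u'\in\llb0,\max(u,0)\rrb$ and $v'\in\llb0,\max(v,0)\rrb$ with $u'+v'=j_1$. Then $x_1$, together with $3+9u'$ copies of $-26$ and $13+26v'$ copies of $-9$, is a zero-sum subsequence of $U$. So $U$ has type $P_X$. Conversely, a zero-sum sequence with a single positive term is an atom.

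\smallskip
\textsc{Step 2: Long factorizations.} Let $U_1\cdots U_k=V_1\cdots V_\ell$ be an equality between products of atoms. Counting positive terms gives
\begin{equation}\label{eq:cost}
26k-\ell=\sum_{\nu=1}^k\bigl(26-s(U_\nu)\bigr)+\sum_{\nu=1}^\ell\bigl(s(V_\nu)-1\bigr).
\end{equation}
We call the summands the \emph{left} and \emph{right costs}. Their values are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $P_9,P_{26},P_X$ & $Q_i$ & $R_0$ & $R_1$ & $R_2$\\\hline
left cost & $25$ & $17+2i$ & $0$ & $12$ & $24$\\
right cost & $0$ & $8-2i$ & $25$ & $13$ & $1$
\end{tabular}
\end{center}
In particular, $\rho\le26$.

Suppose that $k\ge5$ and $26k-\ell\le32$. On the left, at most two atoms are not of type $R_0$, and at most one is of neither type $R_0$ nor type $R_1$. So the product contains at least $26(k-2)$ copies of $9$. On the right, the atoms of types $R_0$ and $R_1$ contain at most $26$ of these copies. Hence $P_9$ occurs on the right at least $26(k-3)\ge52$ times.

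All copies of $-9$ lie in a single atom on the left, say $U_1$. As $P_9$ and $Q_0$ contain at most $26$ of them, $U_1$ has type $P_X$, or type $Q_i$ with $i\ge1$. Therefore
\begin{equation}\label{eq:19}
26k-\ell\ge19.
\end{equation}
The atoms $U_2,\dots,U_k$ have type $R_0$, except for $\varepsilon\in\{0,1\}$ atoms of type $R_1$.

\smallskip
\textsc{Step 3: The case $26k-\ell=32$.} If $U_1$ has type $P_X$, then $\varepsilon=0$ and the right costs add up to $7$. But the product then has no term $26$ and only one term from $X$, so types $Q_j$ and $R_2$ cannot occur on the right. This is impossible. Hence $U_1$ has type $Q_i$ with $i\ge1$, and the right costs add up to $15-2i-12\varepsilon$.

If $\varepsilon=1$, then $i=1$ and the total right cost is $1$. So one atom on the right has type $R_2$. It contains both terms from $X$, and all the others have type $P_9$ or $P_{26}$.

If $\varepsilon=0$, the product has $i$ terms from $X$ and $9-3i$ copies of $26$. On the right, either one atom of type $Q_i$ takes all of these, or there is no atom of any type $Q_j$ and at most one of type $R_2$. These atoms cost at most $6<15-2i$, so an atom of type $R_0$ or $R_1$ occurs. This forces $i=1$. Then one atom on the right has type $R_1$, and all the others have type $P_9$ or $P_{26}$.

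In both cases, counting the copies of $9$ shows that $P_9$ occurs $26k-39$ times on the right. This is also the total number of copies of $-9$. If $x$ is the term of $U_1$ from $X$, we get $x+6\cdot26=9(26k-39)$. Thus $x=234k-507$, and $k\in A$.

\smallskip
\textsc{Step 4: Constructions.} Let $k\ge5$ and $x\in X$. Multiply the atom of type $Q_1$ containing $x$ by $k-1$ copies of $R_0$, and split off six copies of $P_{26}$. What remains consists of $x$, of $26(k-1)$ copies of $9$, of $(x+156)/9$ copies of $-9$, and of $9k-15$ copies of $-26$.

As $X$ is infinite, we can take $x$ so large that $26(k-1)$ copies of $P_9$ split off, leaving an atom of type $P_X$. So $26k-19\in\UU_k$. With \eqref{eq:19}, this gives $\rho_k=26k-19$, and hence $\rho=26$.

If $k\in A$, take $x=234k-507$. Then $26k-39$ copies of $P_9$ split off, leaving an atom of type $R_1$. So $26k-32\in\UU_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}\,{\rm(ii)}]
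In Proposition \ref{prop:Z}, take $A=\{2^j:j\ge3\}$. For $k\ge5$ we have $13\in\rho_k-\UU_k$ if and only if $k\in A$. So the upper ends are not eventually periodic. On the other hand, $\theta=1/25$ and $\tau(25k-19)\le k$ for all $k\ge5$. By subadditivity, $\tau(x)-\theta x$ is bounded, so the Structure Theorem for Unions holds by Lemma \ref{lem:crit}(i).

Write $G=\ZZ\oplus\langle g_1\rangle\oplus\dots\oplus\langle g_t\rangle$ with $t\ge0$ and all $g_i\ne0$. Enlarge $G_0$ by adding each $g_i$, and also $-g_i$ when $g_i$ has infinite order. The new set generates $G$ as a monoid. Its monoid of zero-sum sequences is the direct product of $\mathcal B(G_0)$ and a free commutative monoid, so it has the same unions. An application of (F1) completes the proof.
\end{proof}

\end{document}
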